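\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the drift of shifted states]
{A short proof of the drift of shifted states on balanced star graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The cubic nonlinear Schr\"odinger equation on a balanced star graph has a one-parameter family of standing waves, called shifted states. Kairzhan, Pelinovsky, and Goodman found that a solution starting near a spectrally stable shifted state is carried along this family towards the vertex by its momentum. We give an elementary proof of this drift, without linearized operators, the implicit function theorem, or modulation equations. The shape of the solution is controlled by a sum-of-squares identity for the energy, and its position by a truncated center of mass. The original statement needs a correction, because a two-soliton solution shows that positive momentum alone does not force the drift. For data within distance $\delta$ of a shifted state, the original argument uses a lower bound of order $\delta$ on the momentum. We need only order $\delta^2$, and we show that this order is optimal.
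\end{abstract}

\maketitle

\section{Introduction}

{\em The modulation method} is the usual way to follow a solution of a Hamiltonian PDE along a family of standing waves. One splits the solution into a member of the family and an orthogonal remainder, bounds the remainder by the second variation of the action \cite{GSS,W}, and derives differential equations for the parameters. The method requires a count of the negative and zero eigenvalues of the linearized operators. For the nonlinear Schr\"odinger (NLS) equation on a metric graph, this count is a problem in its own right; see the survey \cite{KNP}.

This paper concerns {\em balanced star graphs}, whose vertex conditions let a soliton pass without reflection \cite{Sob}. Every translate of the soliton then gives a standing wave, called a {\em shifted state}. For graphs with one incoming edge, Kairzhan and Pelinovsky \cite{KP2} used Sturm theory to show that the states peaked on that edge are spectrally stable. They also discovered that the momentum is nondecreasing in time, and they conjectured that these states drift towards the vertex. Kairzhan, Pelinovsky, and Goodman \cite{KPG} obtained the drift by the modulation method, building on the spectral results of \cite{KP1,KP2}. Theirs is the only earlier proof that we know. Recently, Caliaro and Noja \cite{CN} used concentration--compactness to prove a contrasting effect, the reflection of slow solitons, on a class of graphs with the standard Kirchhoff conditions.

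Our proof rests on the observation that {\em a conserved combination of energy and mass equals a perfect square plus an explicit vertex term}. The vertex term is nonnegative when the peak lies on the incoming edge. The square is then small, and integrating a first-order differential equation shows that the solution is close to a shifted state. We define the shift by a truncated center of mass, whose velocity is the momentum up to a quadratic error.

Several ingredients are known. On the line, the square is the Bogomol'nyi form of the NLS energy \cite{JP,OR}. Reducing the energy on a star graph to a function of the edge masses and the vertex value is an idea of Adami, Cacciapuoti, Finco, and Noja \cite{ACFN}. Viewing a path through a graph as a copy of the line is familiar from \cite{AST}. Truncated centers of mass are standard in dispersive equations; see, for example, \cite{DHR}. The monotonicity of the momentum and its role in the drift come from \cite{KP2,KPG}. What we add is the form of the identity on the graph, its use in place of spectral theory, and the optimal order of the momentum threshold. The proof of the drift quotes only the well-posedness of the Cauchy problem.

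Section \ref{sec-main} states the results and compares them with \cite{KPG}. Section \ref{sec-energy} contains the energy estimates, and Section \ref{sec-drift} derives the drift from them. Section \ref{sec-line} uses solutions on the line to show that the threshold is needed and that the half-soliton state is unstable. Section \ref{sec-conclusion} comments on the scope of the method.

\section{Main results}
\label{sec-main}

Let $\Gamma$ consist of $N\geq 3$ half-lines joined at $x=0$. The incoming edge, with index $1$, is a copy of $\mathbb{R}^-$. The outgoing edges, with indices $2,\dots,N$, are copies of $\mathbb{R}^+$. Fix positive numbers $\alpha_1,\dots,\alpha_N$ that satisfy the balance condition
\begin{equation}
\label{balance}
\alpha_1^{-2}=\sum_{j=2}^N\alpha_j^{-2}.
\end{equation}
Functions on $\Gamma$ are vectors $\Psi=(\psi_1,\dots,\psi_N)$, and $L^2(\Gamma)$, $H^k(\Gamma)$ are the orthogonal sums of the spaces on the edges. The vertex conditions are encoded in
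\begin{align*}
H^1_\Gamma&:=\{\Psi\in H^1(\Gamma):\ \alpha_1\psi_1(0)=\dots=\alpha_N\psi_N(0)\},\\
H^2_\Gamma&:=\Big\{\Psi\in H^2(\Gamma)\cap H^1_\Gamma:\ \alpha_1^{-1}\psi_1'(0)=\sum_{j=2}^N\alpha_j^{-1}\psi_j'(0)\Big\}.
\end{align*}
We study the NLS equation
\begin{equation}
\label{nls}
i\partial_t\psi_j=-\psi_j''-2\alpha_j^2|\psi_j|^2\psi_j,\qquad 1\leq j\leq N,
\end{equation}
where the Laplacian has domain $H^2_\Gamma$. The mass, energy, and momentum are
\begin{gather*}
Q(\Psi):=\sum_{j=1}^N\int|\psi_j|^2,\qquad
E(\Psi):=\sum_{j=1}^N\int\big(|\psi_j'|^2-\alpha_j^2|\psi_j|^4\big),\\
P(\Psi):=\sum_{j=1}^N\im\int\psi_j'\bar\psi_j,
\end{gather*}
each integral being taken over its own edge. Replacing $(\alpha,\Psi)$ by $(\alpha/\alpha_1,\alpha_1\Psi)$ preserves the equation and multiplies these functionals by $\alpha_1^2$. We therefore assume that $\alpha_1=1$.

We use the standard Cauchy theory; see \cite[Lemmas 2.2 and 2.3]{KP2} and their proofs. Each $\Psi_0\in H^1_\Gamma$ generates a unique solution $\Psi\in C(\mathbb{R},H^1_\Gamma)\cap C^1(\mathbb{R},H^{-1}_\Gamma)$, where $H^{-1}_\Gamma$ is the dual of $H^1_\Gamma$. This solution conserves $Q$ and $E$, and $\Psi(t)$ depends continuously on $\Psi_0$ in $H^1_\Gamma$. If $\Psi_0$ lies in the dense subspace $H^2_\Gamma$, then $\Psi\in C(\mathbb{R},H^2_\Gamma)\cap C^1(\mathbb{R},L^2(\Gamma))$.

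Write $\phi_a(x):=\sech(x+a)$. The shifted state $\Phi(\cdot;a)$ has components $\alpha_j^{-1}\phi_a$, and $e^{it}\Phi(\cdot;a)$ solves \eqref{nls}. Its peak lies on the incoming edge if $a>0$. The distance to its orbit is
$$
d(\Psi,a):=\inf_{\theta\in\mathbb{R}}\|\Psi-e^{i\theta}\Phi(\cdot;a)\|_{H^1(\Gamma)}.
$$
Our main result is the following drift theorem.

\begin{theorem}
\label{thm-drift}
Let $0<\nu<a_0$. There are $K,\delta_0>0$, depending only on $\alpha$, $\nu$, and $a_0$, with the following property. If $0<\delta\leq\delta_0$ and $\Psi_0\in H^1_\Gamma$ satisfies $d(\Psi_0,a_0)\leq\delta$, then there is $a\in C^1(\mathbb{R})$ with $|a(0)-a_0|\leq K\delta$ such that
\begin{equation}
\label{main-bounds}
d(\Psi(t),a(t))\leq K\delta,\qquad |\dot a(t)+P(\Psi(t))|\leq\tfrac12K\delta^2
\end{equation}
on every interval $[0,t_1]$ on which $\nu\leq a(t)\leq a_0+1$. If moreover
\begin{equation}
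\label{threshold}
P(\Psi_0)\geq K\delta^2,
\end{equation}
then there is $T\in(0,2a_0/P(\Psi_0)]$ such that \eqref{main-bounds} holds on $[0,T]$, $\dot a<0$ on $[0,T]$, and $a(T)=\nu$.
\end{theorem}

In the language of \cite{KPG}, the result takes the following form.

\begin{corollary}
\label{cor-drift}
Let $0<\nu<a_0$ and $c>0$. For every sufficiently small $\epsilon>0$ there are $\delta,T_*>0$ with the following property. If $d(\Psi_0,a_0)\leq\delta$ and $P(\Psi_0)\geq c\delta$, then there are $T\in(0,T_*]$ and a strictly decreasing $a\in C^1([0,T])$ such that $a(T)=\nu$ and $d(\Psi(t),a(t))\leq\epsilon$ on $[0,T]$.
\end{corollary}

\begin{proof}
For $\epsilon\leq\min\{K\delta_0,c\}$, take $\delta=\epsilon/K$ and $T_*=2a_0/(c\delta)$. Then $c\delta\geq K\delta^2$, so Theorem \ref{thm-drift} applies.
\end{proof}

\begin{remark}
\label{rem-compare}
Theorem 2.5 of \cite{KPG} (we refer throughout to the arXiv version) states this conclusion under the hypothesis $P(\Psi_0)>0$, with one time $T$ for all data. Its proof uses $P(\Psi_0)\geq c\delta$; see the proof of Corollary 4.3 there. That bound does not follow from positivity, so Corollary \ref{cor-drift} is the statement with the missing hypothesis restored. The next theorem shows that the statement with $P(\Psi_0)>0$ alone is false, even if $T$ may depend on $\Psi_0$. It also shows that \eqref{threshold} is optimal up to the value of $K$.
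\end{remark}

\begin{theorem}
\label{thm-sharp}
For every $a_0>0$ and $\delta\in(0,1)$ there is $\Psi_0\in H^1_\Gamma$ with $P(\Psi_0)=\frac25\delta^2$ such that $d(\Psi(t),a_0)\leq\delta$ for all $t\geq0$.
\end{theorem}

Indeed, $m:=d(\Phi(\cdot;a_0),\nu)$ is positive, and these solutions satisfy $d(\Psi(t),\nu)\geq m-\delta$ for all $t\geq0$. Thus, for $\epsilon<m/2$, there are data with positive momentum, arbitrarily close to the orbit of $\Phi(\cdot;a_0)$, that never come within $\epsilon$ of the orbit of $\Phi(\cdot;\nu)$.

The second result of \cite{KPG}, Theorem 2.6 there, is the orbital instability of the {\em half-soliton state} $\Phi(\cdot;0)$. It holds as stated, with $\epsilon=1$.

\begin{theorem}
\label{thm-half}
For every $\delta>0$ there is $\Psi_0\in H^1_\Gamma$ with $\|\Psi_0-\Phi(\cdot;0)\|_{H^1(\Gamma)}\leq\delta$ such that $d(\Psi(T),0)>1$ for some $T>0$.
\end{theorem}

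\section{Energy estimates}
\label{sec-energy}

We work with $u_j:=\alpha_j\psi_j$ and the weights $w_j:=\alpha_j^{-2}$. From now on, sums run over $j=2,\dots,N$, so that \eqref{balance} reads $\sum w_j=1$. The vertex conditions say that $u$ is continuous at $0$ and, for $\Psi\in H^2_\Gamma$, that $u_1'(0)=\sum w_ju_j'(0)$. Put
$$
\int_\Gamma f:=\int_{-\infty}^0f_1\,dx+\sum w_j\int_0^\infty f_j\,dx,\qquad \|f\|^2:=\int_\Gamma|f|^2.
$$
Then $\|\Psi\|^2_{H^1(\Gamma)}=\|u\|^2+\|u'\|^2=:\|u\|_{H^1}^2$ and
$$
Q=\|u\|^2,\qquad E=\int_\Gamma\big(|u'|^2-|u|^4\big),\qquad P=\im\int_\Gamma u'\bar u.
$$
A function on $\mathbb{R}$ is regarded as a function on $\Gamma$ by restriction to each edge. For such functions $\int_\Gamma=\int_{\mathbb{R}}$. In particular, the shifted state is $u=\phi_a$, and its mass is $2$.

\subsection{Completing the square}

Given $\Psi\in H^1_\Gamma$, let $\kappa:=Q/2$ and define a primitive $h$ of $|u|^2$ by
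$$
h_1(x):=-\kappa+\int_{-\infty}^x|u_1|^2,\qquad
h_j(x):=\kappa-\int_x^\infty|u_j|^2\quad(j\geq2).
$$
Since $\|u\|^2=2\kappa$, the vertex values $s_j:=h_j(0)$ satisfy
\begin{equation}
\label{mean}
s_1=\sum w_js_j.
\end{equation}
For $u=\phi_b$ we have $\kappa=1$, $h=\tanh(\cdot+b)$, and $u'+hu=0$. The next lemma expresses the conserved quantity $D:=E+\frac1{12}Q^3$ in these terms.

\begin{lemma}
\label{lem-square}
For every $\Psi\in H^1_\Gamma$,
\begin{equation}
\label{square}
D=\|u'+hu\|^2+\frac13\sum w_j(s_j+2s_1)(s_j-s_1)^2.
\end{equation}
If $d:=d(\Psi,b)\leq1$ for some $b\in\mathbb{R}$, then, with $C$ depending only on $\alpha$,
\begin{equation}
\label{upper}
|\kappa-1|+\max_j|s_j-\tanh b|\leq Cd,\qquad D\leq Cd^2.
\end{equation}
\end{lemma}

\begin{proof}
On each edge $h'=|u|^2$, and therefore
$$
|u'+hu|^2=|u'|^2-|u|^4+\big(h|u|^2+\tfrac13h^3\big)'.
$$
Integrate over $\Gamma$. The term $h|u|^2$ contributes $|u(0)|^2(s_1-\sum w_js_j)=0$. The term $\frac13h^3$ contributes $\frac23\kappa^3-\frac13\sum w_j(s_j^3-s_1^3)$. Here $\frac23\kappa^3=\frac1{12}Q^3$, and \eqref{square} follows from \eqref{mean} and
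$$
s_j^3-s_1^3=3s_1^2(s_j-s_1)+(s_j+2s_1)(s_j-s_1)^2.
$$

For \eqref{upper}, rotate the phase so that $u=\phi_b+z$ with $\|z\|_{H^1}=d$. Then $\int_\Gamma\big||u|^2-\phi_b^2\big|\leq4d$. Hence $|\kappa-1|\leq2d$, and $|h-\tanh(\cdot+b)|\leq Cd$ on every edge, which gives the first bound. It follows that
$$
u'+hu=\big(h-\tanh(\cdot+b)\big)\phi_b+z'+hz
$$
has norm at most $Cd$ and that $|s_j-s_1|\leq Cd$. Now \eqref{square} gives the second bound.
\end{proof}

\subsection{Coercivity}

On the line, an approximate solution of the first-order equation is close to a soliton.

\begin{lemma}
\label{lem-line}
Let $v\in H^1(\mathbb{R})$ with $\|v\|_{L^2}\leq2$, let $\kappa>0$, and suppose that $g(x):=-\kappa+\int_{-\infty}^x|v|^2$ vanishes at $x=-b$. If $v(-b)=e^{i\theta}|v(-b)|$, then, with an absolute constant $C$,
$$
\|v-e^{i\theta}\phi_b\|_{H^1(\mathbb{R})}\leq C\eta,\qquad \eta:=|\kappa^2-1|+\|v'+gv\|_{L^2(\mathbb{R})}.
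$$
\end{lemma}

\begin{proof}
We may assume that $b=\theta=0$. Integrating the identity $(|v|^2+g^2)'=2\re\big(\bar v(v'+gv)\big)$ from $-\infty$ and using $g'=|v|^2$, we get
\begin{equation}
\label{riccati}
|g'+g^2-1|\leq4\eta\quad\text{on }\mathbb{R}.
\end{equation}
At $x=0$ this gives $|v(0)-1|\leq|v(0)^2-1|\leq4\eta$.

We use the following fact twice. Suppose that $f'+pf=F$ and $f(0)=0$, where $p$ is continuous and real, $p\geq\tanh$ on $\mathbb{R}^+$, and $p\leq\tanh$ on $\mathbb{R}^-$. Variation of constants gives
$$
|f(x)|\leq\left|\int_0^x\frac{\cosh y}{\cosh x}\,|F(y)|\,dy\right|\leq2\int_{\mathbb{R}}e^{-|x-y|}|F(y)|\,dy.
$$
By Young's inequality, $\|f\|_{L^q}\leq4\|F\|_{L^q}$ for $q=2$ and $q=\infty$.

First take $f=g-\tanh$ and $p=g+\tanh$, which is allowed because $g$ is nondecreasing and $g(0)=0$. Then $F=g'+g^2-1$, so $\|g-\tanh\|_{L^\infty}\leq16\eta$ by \eqref{riccati}.

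Next take $f=v-v(0)\phi_0$ and $p=\tanh$. Then $F=(v'+gv)-(g-\tanh)v$, so $\|F\|_{L^2}\leq33\eta$. Hence $f$ and $f'=F-pf$ have $L^2$ norms at most $C\eta$. Together with $|v(0)-1|\leq4\eta$, this proves the lemma.
\end{proof}

Applying this to each line through the incoming edge gives a converse to \eqref{upper}.

\begin{lemma}
\label{lem-coercive}
Let $\Psi\in H^1_\Gamma$ satisfy $|\kappa-1|\leq\frac13$ and $s_2,\dots,s_N\geq\sigma>0$. Then $D\geq0$, and there is $b>0$ such that
$$
d(\Psi,b)\leq C\big(|\kappa-1|+\sqrt D\,\big),
$$
where $C$ depends only on $\alpha$ and $\sigma$.
\end{lemma}

\begin{proof}
By \eqref{mean} we have $\sigma\leq s_1\leq\kappa$, so \eqref{square} yields
\begin{equation}
\label{two-squares}
\|u'+hu\|^2+\sigma\sum w_j(s_j-s_1)^2\leq D.
\end{equation}
The function $h_1$ runs from $-\kappa<0$ to $s_1>0$, so $h_1(-b)=0$ for some $b>0$. Choose $\theta$ with $u_1(-b)=e^{i\theta}|u_1(-b)|$.

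Fix $j\geq2$, and let $v\in H^1(\mathbb{R})$ equal $u_1$ on $\mathbb{R}^-$ and $u_j$ on $\mathbb{R}^+$. Then $\|v\|_{L^2}^2=2\kappa+s_1-s_j\leq3\kappa\leq4$. The function $g$ of Lemma \ref{lem-line} equals $h_1$ on $\mathbb{R}^-$ and $h_j+s_1-s_j$ on $\mathbb{R}^+$. Hence \eqref{two-squares} gives $\|v'+gv\|_{L^2}\leq C\sqrt D$, and Lemma \ref{lem-line} gives
$$
\|v-e^{i\theta}\phi_b\|_{H^1(\mathbb{R})}\leq C\big(|\kappa-1|+\sqrt D\,\big).
$$
Since $b$ and $\theta$ do not depend on $j$, we can square this bound and sum it with the weights $w_j$.
\end{proof}

\section{Drift towards the vertex}
\label{sec-drift}

We prove Theorem \ref{thm-drift} after two preparatory steps. The first records two balance laws, and the second defines $a(t)$. In this section, $C$ and the constants in $\mathcal{O}(\cdot)$ depend only on $\alpha$, $\nu$, and $a_0$.

\subsection{Step 1: Balance laws}

The second assertion below is due to Kairzhan and Pelinovsky \cite[Lemma 6.1]{KP2}. We include a proof for completeness.

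\begin{lemma}
\label{lem-laws}
Let $\Psi$ solve \eqref{nls} with $\Psi_0\in H^1_\Gamma$. For every bounded Lipschitz function $\chi:\mathbb{R}\to\mathbb{R}$,
\begin{equation}
\label{flux}
\frac{d}{dt}\int_\Gamma\chi|u|^2=2\im\int_\Gamma\chi'u'\bar u.
\end{equation}
Moreover, $P(\Psi(t))\geq P(\Psi_0)$ for all $t\geq0$.
\end{lemma}

\begin{proof}
The weak form of \eqref{nls} is
\begin{equation}
\label{weak}
i\langle u_t,f\rangle=\int_\Gamma\big(u'\bar f'-2|u|^2u\bar f\big),
\end{equation}
where $f$ is in $H^1$ on each edge and continuous at the vertex. Multiplication by $\chi$ is bounded on this space, so the left side of \eqref{flux} equals $2\re\langle u_t,\chi u\rangle$. Taking $f=\chi u$ gives \eqref{flux}.

For any two test functions $f$ and $g$, the relation $\sum w_j=1$ gives $\int_\Gamma(f\bar g)'=0$. Hence the real bilinear form $\im\int_\Gamma f'\bar g$ is symmetric, and
$$
P(\Psi(\tau))-P(\Psi(t))=\im\int_\Gamma\big(u(\tau)+u(t)\big)'\,\overline{\big(u(\tau)-u(t)\big)}.
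$$
If $\Psi_0\in H^2_\Gamma$, we may divide by $\tau-t$ and let $\tau\to t$. Since $u_t=i(u''+2|u|^2u)$, we obtain
$$
\frac{dP}{dt}=2\im\int_\Gamma u'\bar u_t=-\int_\Gamma\big(|u'|^2+|u|^4\big)'
=\sum w_j|u_j'(0)|^2-\Big|\sum w_ju_j'(0)\Big|^2.
$$
This is nonnegative by convexity. The inequality $P(\Psi(t))\geq P(\Psi_0)$ extends to $\Psi_0\in H^1_\Gamma$ by density and continuous dependence.
\end{proof}

\subsection{Step 2: The truncated center of mass}

Given $\delta>0$, define
\begin{equation}
\label{def-a}
a(t):=-\frac12\int_\Gamma\chi|u(t)|^2,\qquad \chi(x):=\max\{-\delta^{-1},\min\{x,\delta^{-1}\}\}.
\end{equation}
By \eqref{flux}, $a\in C^1(\mathbb{R})$. The next lemma shows that $a(t)$ locates any nearby shifted state.

\begin{lemma}
\label{lem-center}
For every $t\in\mathbb{R}$ and $b\in[0,a_0+3]$,
$$
\delta\,|a(t)-b|+|\dot a(t)+P(\Psi(t))|\leq C\big(\delta+d(\Psi(t),b)\big)^2.
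$$
\end{lemma}

\begin{proof}
Write $u(t)=e^{i\theta}(\phi_b+z)$ with $\|z\|_{H^1}=d:=d(\Psi(t),b)$. We have $\int_\Gamma x\phi_b^2=-2b$, $|\chi-x|\leq\delta x^2$, and $|\chi|\leq\min\{|x|,\delta^{-1}\}$. Expanding $|u|^2$ gives
$$
2|a(t)-b|\leq\delta\|x\phi_b\|^2+2\|x\phi_b\|\,d+\delta^{-1}d^2\leq C\delta^{-1}(\delta+d)^2.
$$
By \eqref{flux}, $\dot a+P$ is the integral of $\im(u'\bar u)$ over the part of $\Gamma$ where $|x|>\delta^{-1}$. On that part, the $H^1$ norm of $u$ is at most $\delta(\|x\phi_b\|+\|x\phi_b'\|)+d\leq C(\delta+d)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-drift}}

Let $d(\Psi_0,a_0)\leq\delta$ with $\delta$ small, and define $a$ by \eqref{def-a}. Lemma \ref{lem-center} gives $a(0)=a_0+\mathcal{O}(\delta)$, so we may assume that $\nu<a(0)<a_0+\min\{1,\nu\}$. By \eqref{upper} and the conservation of mass and energy, $|\kappa-1|\leq C\delta$ and $D\leq C\delta^2$ at all times.

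Consider a time $t$ at which
\begin{equation}
\label{window}
\tanh(\nu/2)\leq s_j(t)\leq\tanh(a_0+2),\qquad j=2,\dots,N.
\end{equation}
Lemma \ref{lem-coercive} provides $b>0$ with $d(\Psi(t),b)=\mathcal{O}(\delta)$. By \eqref{upper}, $s_j(t)=\tanh b+\mathcal{O}(\delta)$, which forces $b\leq a_0+3$ for small $\delta$. Lemma \ref{lem-center} therefore applies, and in particular $a(t)=b+\mathcal{O}(\delta)$. Since $\phi_b\in H^1$ and $\tanh b$ are Lipschitz functions of $b$, we conclude that
\begin{equation}
\label{conclusions}
\begin{gathered}
d(\Psi(t),a(t))=\mathcal{O}(\delta),\qquad \dot a(t)+P(\Psi(t))=\mathcal{O}(\delta^2),\\
s_j(t)=\tanh a(t)+\mathcal{O}(\delta).
\end{gathered}
\end{equation}

Now suppose that $\nu\leq a\leq a_0+1$ on $[0,t_1]$. The functions $s_j$ are continuous, so the set of $t\in[0,t_1]$ satisfying \eqref{window} is closed. It contains $0$ by \eqref{upper}. It is also relatively open, because for small $\delta$ the last relation in \eqref{conclusions} makes the inequalities in \eqref{window} strict. Thus \eqref{conclusions} holds on all of $[0,t_1]$, which proves \eqref{main-bounds} for a suitable $K$.

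Finally, assume \eqref{threshold}. As long as $a$ stays in $[\nu,a_0+1]$, Lemma \ref{lem-laws} and \eqref{main-bounds} give
$$
\dot a(t)\leq-P(\Psi_0)+\tfrac12K\delta^2\leq-\tfrac12P(\Psi_0)<0.
$$
Hence $a$ decreases until it reaches $\nu$, at a time $T\leq2(a(0)-\nu)/P(\Psi_0)\leq2a_0/P(\Psi_0)$. \qed

\section{Solutions inherited from the line}
\label{sec-line}

Every $H^1$ solution $\varphi$ of
\begin{equation}
\label{line}
i\varphi_t=-\varphi''-2|\varphi|^2\varphi,\qquad x\in\mathbb{R},
\end{equation}
gives a solution $u=\varphi$ on $\Gamma$ with the same norms and momentum, as is known from \cite{Sob,KP2}. Indeed, \eqref{weak} is then the weak form of \eqref{line}, tested against the $H^1(\mathbb{R})$ function that equals $f_1$ on $\mathbb{R}^-$ and $\sum w_jf_j$ on $\mathbb{R}^+$. We use the solitons
$$
S_{\eta,k,b}(t,x):=\eta\,e^{i(kx+(\eta^2-k^2)t)}\sech\big(\eta(x+b-2kt)\big),\qquad\eta>0,\quad k,b\in\mathbb{R}.
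$$
They have momentum $2\eta k$ and squared $H^1$ norm $2\eta(1+k^2)+\frac23\eta^3$.

\subsection{Proof of Theorem \ref{thm-sharp}}

For any two solitons $S$ and $\tilde S$ with different values of $k$, equation \eqref{line} has an $H^1$ solution $\varphi$ such that $\|\varphi(t)-S(t)-\tilde S(t)\|_{H^1(\mathbb{R})}\to0$ as $t\to+\infty$. This is the two-soliton solution of Zakharov and Shabat \cite{ZS}. In the form just stated, its existence is a special case of \cite[Theorem 1]{MM}.

Take $S=S_{1,0,a_0}=e^{it}\phi_{a_0}$ and $\tilde S=S_{\eta,1,0}$ with $\eta=\delta^2/5$. Momentum is conserved on the line and the two solitons separate, so $\varphi$ has momentum $2\eta=\frac25\delta^2$. Moreover,
$$
\lim_{t\to+\infty}\|\varphi(t)-e^{it}\phi_{a_0}\|^2_{H^1(\mathbb{R})}=4\eta+\tfrac23\eta^3<\delta^2.
$$
For large $t_0$, the solution $u(t)=\varphi(t_0+t)$ has the required properties. \qed

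\subsection{Proof of Theorem \ref{thm-half}}

Take $u=S_{1,k,0}$, with $k>0$ so small that $\|(e^{ikx}-1)\phi_0\|_{H^1}\leq\delta$. Keeping only the $L^2$ part of the distance, we find
$$
d(\Psi(t),0)^2\geq4-2\int_{\mathbb{R}}\sech(x-2kt)\sech(x)\,dx,
$$
and the right side tends to $4$ as $t\to\infty$. \qed

\begin{remark}
The soliton $S_{1,k,a_0}$ has momentum $2k$ and reaches the shift $\nu$ at time $(a_0-\nu)/(2k)$. Hence the time $T$ in Theorem \ref{thm-drift} must depend on the datum, and its bound has the right order.
\end{remark}

\section{Conclusion}
\label{sec-conclusion}

The drift of the shifted states follows from the identity \eqref{square}, a first-order differential equation, and the balance laws for mass and momentum. It takes place once the momentum exceeds a fixed multiple of the squared distance to the shifted state, and it can fail for a smaller multiple.

Near $\Phi(\cdot;a)$, the vertex term in \eqref{square} is approximately $\tanh a$ times the weighted variance of the quantities $\int_0^\infty|u_j|^2$. Its change of sign at $a=0$ agrees with the loss of spectral stability found in \cite{KP2}, and it marks the limit of our argument. We do not describe the symmetry breaking at the vertex, for which the normal form analysis of \cite{KP1,KPG} gives more information than Theorem \ref{thm-half}. The identity also relies on the nonlinearity being cubic.

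\end{document}
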